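\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Twins and the size of tournament anti-Sidorenko digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oriented graph is \textit{tournament anti-Sidorenko} if no tournament contains it with higher density than a large random tournament does. Fox, Himwich, Mani, and Zhou proved that the largest such graph on $k$ vertices has between $k\log_2 k-O(k)$ and $k\log_2 k$ edges. We give a short proof of their theorem. The lower bound follows, for every $k$ at once, by applying the pigeonhole principle and the inequality $4ab\le (a+b)^2$ to a maximal example.
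\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Many questions in extremal combinatorics ask whether a random structure minimizes or maximizes the number of copies of a fixed pattern. The best known is the question of Sidorenko~\cite{Sid} on bipartite subgraphs of graphs with a given edge density. This note concerns its analogue for tournaments. All our digraphs are finite and \textit{oriented}: they have no loops, and at most one edge joins any two vertices. A \textit{tournament} has exactly one edge between any two vertices.

\begin{defn}
A \textit{homomorphism} from a digraph $D$ to a tournament $T$ is a map $\phi\colon V(D)\to V(T)$, not necessarily injective, with $(\phi(x),\phi(y))\in E(T)$ whenever $(x,y)\in E(D)$. We write $h_D(T)$ for the number of such maps, and $t_D(T)=h_D(T)/v(T)^{v(D)}$ for their density.
\end{defn}

\subsection{Tournament anti-Sidorenko}
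In a large uniformly random tournament, the density of $D$ is close to $2^{-e(D)}$. For some digraphs this value is never exceeded.

\begin{defn}
A digraph $D$ is \textit{tournament anti-Sidorenko} if $t_D(T)\le 2^{-e(D)}$ for every tournament $T$.
\end{defn}

Examples include directed paths~\cite{SSZ} and directed cycles whose length is not a multiple of four~\cite{GKLV}. Further oriented paths and trees were found in~\cite{CCN,CL,HMNTW}. Fox, Himwich, Mani, and Zhou determined how dense an example can be.

\begin{thm}[{\cite[Theorem 1.7]{FHMZ}}]\label{t:main}
The largest number $f(k)$ of edges in a tournament anti-Sidorenko digraph on $k$ vertices satisfies
\[
k\log_2 k-O(k)\le f(k)\le k\log_2 k .
\]
\end{thm}

The work lies in the lower bound. For general $k$, it is obtained in~\cite{FHMZ} from a recursively defined digraph, the \textit{iterated balanced star}. That proof passes from homomorphisms to labeled copies (Proposition~2.1 there) and introduces a rooted strengthening of the property (Definition~2.2). It then treats balanced stars by means of a gluing lemma (Proposition~5.1 and Lemma~3.10) and proves a substitution theorem (Proposition~3.6). Two inductions finish the argument, one for the property and one for the number of edges (Lemma~3.9 and Remark~3.8). A second construction, an orientation of $K_{s,2^s}$ (Lemma~3.4), is quicker to verify, but on its own it covers only the orders $k=s+2^s$. We know of no other proof in the literature.

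We replace these steps by one local operation. If two vertices $u,v$ have the same in- and out-neighbors, then adding a path $u\to w\to v$ preserves the tournament anti-Sidorenko property. Rather than build a dense example, we take a maximal one of a suitable shape, to which the operation can no longer be applied. It has too few possible neighborhoods of small size for many of its vertices to have small degree. This argument needs no induction, recurrence, or assumption on the form of $k$, and it quotes no earlier result.

Several of the ingredients have precedents. The upper bound is the argument of~\cite[Lemma~3.1]{FHMZ} with the blow-up omitted; for tournaments $D$ the idea appears in work of Buci\'c, Long, Shapira, and Sudakov~\cite[Section~2]{BLSS}. Sorting vertices by their orientations towards a small set comes from~\cite[Lemma~3.4]{FHMZ}, and fixing the images of everything outside a set of twins comes from~\cite[Proposition~3.6]{FHMZ}. The computation behind our operation is the one used for stars in~\cite[Proposition~5.1]{FHMZ}, and for attaching two pendant copies of a digraph by He, Mani, Nie, Tung, and Wei~\cite[Theorem~1.3]{HMNTW} (see also~\cite[Lemma~2.9]{CCN}). In those results the two added edges are bridges. Our contribution is to apply the computation to twins that already have neighbors, so that a vertex can be used repeatedly, and to combine it with maximality.

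\subsection*{Organization}
Section~\ref{s:prelim} fixes terminology. The whole proof is in Section~\ref{ss:proof}, and Section~\ref{ss:related} compares its output with the constructions of~\cite{FHMZ}. Section~\ref{s:conc} records a question about the error term.

\section{Preliminaries}\label{s:prelim}

\subsection*{Notation}
A digraph $D$ has $v(D)$ vertices and $e(D)$ edges, and $N^+(x)$ and $N^-(x)$ denote the out- and in-neighborhood of a vertex $x$. Two vertices are \textit{adjacent} if an edge joins them in either direction. The \textit{degree} of a vertex is the number of vertices adjacent to it.

\begin{defn}
Distinct vertices $u,v$ are \textit{twins} if $N^+(u)=N^+(v)$ and $N^-(u)=N^-(v)$.
\end{defn}

Twins are never adjacent, since an edge $(u,v)$ would give $v\in N^+(u)=N^+(v)$, a loop.

\section{Tournament anti-Sidorenko digraphs}\label{s:antisid}

\subsection{The maximum number of edges}\label{ss:proof}
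We first show that the operation on twins preserves the property.

\begin{lemma}\label{l:twins}
Let $u,v$ be twins in a digraph $D$, and let $w$ be a third vertex adjacent to neither. Form $D'$ by adding the edges $(u,w)$ and $(w,v)$. Then $h_{D'}(T)\le \frac14 h_D(T)$ for every tournament $T$. In particular, if $D$ is tournament anti-Sidorenko, then so is $D'$.
\end{lemma}

\begin{proof}
Fix a homomorphism $\phi$ from $D-\{u,v\}=D'-\{u,v\}$ to $T$. Let $X\subseteq V(T)$ be the set of images for $u$ that respect the edges of $D$ at $u$. Its twin $v$ has the same set of possible images, so $\phi$ has exactly $|X|^2$ extensions to $D$. The number of its extensions to $D'$ is
\[
|X\cap N^-(\phi(w))|\cdot|X\cap N^+(\phi(w))|\le \tfrac14|X|^2,
\]
because the two sets on the left are disjoint subsets of $X$. Summing over $\phi$ gives the inequality. The last assertion follows since $v(D')=v(D)$ and $e(D')=e(D)+2$.
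\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\textit{Upper bound.} Let $D$ be tournament anti-Sidorenko with $k$ vertices, and add edges to it arbitrarily to get a tournament $T$ on the same vertex set. The identity map is a homomorphism, so $k^{-k}\le t_D(T)\le 2^{-e(D)}$. Hence $e(D)\le k\log_2k$.

\smallskip
\textit{Lower bound.} Put $s=\lfloor\log_2k\rfloor$, and split $k$ vertices into $A=\{w_1,\dots,w_s\}$ and a set $B$ of size $k-s$. Call a digraph on these vertices \textit{nested} if all its edges run between $A$ and $B$, and each vertex of $B$ is adjacent to exactly $w_1,\dots,w_d$, where $d$ is its degree. The edgeless digraph is nested and tournament anti-Sidorenko. Among the digraphs with both properties, let $D$ have the most edges.

For $0\le d<s$, at most $2^d$ vertices of $B$ have degree $d$. Otherwise two of them, $u$ and $v$, have the same orientations towards $w_1,\dots,w_d$, and so are twins. By Lemma~\ref{l:twins}, adding $(u,w_{d+1})$ and $(w_{d+1},v)$ then gives a nested tournament anti-Sidorenko digraph with more edges than $D$, a contradiction.

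The vertices of $B$ not adjacent to $w_j$ are those of degree less than $j$, so there are at most $1+2+\dots+2^{j-1}<2^j$ of them. Therefore
\begin{equation}\label{e:count}
f(k)\ge e(D)\ge\sum_{j=1}^{s}\left(k-s-2^j\right)\ge sk-2^{s+1}-s^2 .
\end{equation}
As $\log_2k-1<s\le\log_2k$, the right side is at least $k\log_2k-3k-(\log_2k)^2=k\log_2k-O(k)$.
\end{proof}

\subsection{Related constructions}\label{ss:related}
The following remarks are not needed for the theorem.

\begin{rem}
The simplification costs nothing in the linear term. With $x=\log_2k-s\in[0,1)$ we have $sk-2^{s+1}=k\log_2k-(x+2^{1-x})k$. The convex function $x+2^{1-x}$ equals $2$ at both $0$ and $1$, so \eqref{e:count} gives
\[
f(k)\ge k\log_2k-2k-(\log_2k)^2\qquad\text{for all }k\ge1 .
\]
Up to $O(\log^2k)$, this agrees with the bound $(k+1)\log_2(k+1)-2k$ stated for the iterated balanced star in~\cite[Remark~3.8]{FHMZ}.
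\end{rem}

\begin{rem}\label{r:explicit}
Lemma~\ref{l:twins} also yields an explicit example. Take $B=\{0,1,\dots,k-s-1\}$. For $j=1,\dots,s$ in turn, cut $B$ from the left into intervals of length $2^j$, ignoring any incomplete last interval. For each $u$ in the first half of an interval, add the path $u\to w_j\to u+2^{j-1}$. The two ends are twins at that moment: for every $i<j$ both are adjacent to $w_i$, with the same orientation since they are congruent modulo $2^i$. The degree of $w_j$ exceeds $k-s-2^j$, so the count in \eqref{e:count} applies.

The resulting digraph consists of copies of the orientation of $K_{d,2^d}$ from~\cite[Lemma~3.4]{FHMZ}, one for each term $2^d$ in the binary expansion of $k-s$, overlapping inside $A$. One could also reach all orders $k$ by assembling such copies by hand. The maximality argument makes both the assembly and the separate verification of the pieces unnecessary.
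\end{rem}

\begin{rem}
The same lemma produces the iterated balanced star on $2^t-1$ vertices. Start with no edges. Given a set of $2^i-1$ mutual twins with $i\ge2$, choose $w$ among them, pair up the others, and join each pair through $w$. This leaves two sets of $2^{i-1}-1$ mutual twins, on which we repeat. Thus the two dense constructions of~\cite{FHMZ} come from a single operation.
\end{rem}

\section{Concluding remarks}\label{s:conc}
When $k=s+2^s$, the digraph of Remark~\ref{r:explicit} has $s2^s=k\log_2k-O(\log^2k)$ edges, so the upper bound is very nearly attained. With one vertex fewer, it has only $\sum_{d<s}d2^d=k\log_2k-(2+o(1))k$ edges. We do not know whether $f$ itself loses a linear term for some orders.

\begin{qn}
Is $f(k)=k\log_2k-o(k)$ as $k\to\infty$?
\end{qn}

\begin{thebibliography}{HMNTW25}

\bibitem[BLSS21]{BLSS}
M.~Buci\'c, E.~Long, A.~Shapira, and B.~Sudakov,
\textit{Tournament quasirandomness from local counting},
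Combinatorica \textbf{41} (2021), 175--208; arXiv:1910.09936.

\bibitem[CCN26]{CCN}
H.~Chen, F.~C.~Clemen, and J.~A.~Noel,
\textit{On tournament anti-Sidorenko orientations of trees},
arXiv:2605.14138 (2026).

\bibitem[CL26]{CL}
H.~Chen and Y.~Lin,
\textit{Oriented paths with few direction flips are tournament anti-Sidorenko},
arXiv:2609.14655 (2026).

\bibitem[FHMZ24]{FHMZ}
J.~Fox, Z.~Himwich, N.~Mani, and Y.~Zhou,
\textit{Variations on Sidorenko's conjecture in tournaments},
arXiv:2402.08418 (2024).

\bibitem[GKLV23]{GKLV}
A.~Grzesik, D.~Kr\'al', L.~M.~Lov\'asz, and J.~Volec,
\textit{Cycles of a given length in tournaments},
J. Combin. Theory Ser. B \textbf{158} (2023), 117--145.

\bibitem[HMNTW25]{HMNTW}
X.~He, N.~Mani, J.~Nie, N.~Tung, and F.~Wei,
\textit{New Sidorenko-type inequalities in tournaments},
arXiv:2512.11222 (2025).

\bibitem[SSZ20]{SSZ}
A.~Sah, M.~Sawhney, and Y.~Zhao,
\textit{Paths of given length in tournaments},
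arXiv:2012.00262 (2020).

\bibitem[Sid93]{Sid}
A.~Sidorenko,
\textit{A correlation inequality for bipartite graphs},
Graphs Combin. \textbf{9} (1993), 201--204.

\end{thebibliography}

\end{document}
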